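\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cb}{\mathrm{b}}
\newcommand{\cd}{\mathrm{r}}
\newcommand{\cg}{\mathrm{g}}
\newcommand{\scZ}{\mathscr{Z}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Schnyder woods, three orders, and SLE$_{16}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
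Li, Sun and Watson proved that the three walks encoding a uniform Schnyder wood
converge jointly to the boundary length processes of three SLE$_{16}$ curves, at
mutual angles $2\pi/3$, on a Liouville quantum gravity sphere with parameter $1$.
We give a short proof that follows only the orders in which the three trees visit
the vertices. The red and green orders are read from the signs of two explicit
martingales driven by the blue walk. A comparison principle matches their limits
with imaginary geometry, and an $L^2$ argument shows that the limiting orders
determine the walks. The scaling limit of Schnyder's embedding follows as well.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Schnyder wood} splits the inner edges of a simple triangulation into three
trees. Schnyder introduced it to characterize planarity through three linear
orders on the vertices \cite{S89}, and then used it to draw planar graphs on small
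grids \cite{S90}. Each tree gives an encoding of the wood by a walk in the
quadrant. Li, Sun and Watson \cite{LSW} described the joint scaling limit of these
walks in terms of Schramm--Loewner evolution (SLE) and Liouville quantum gravity
(LQG).

The limit of one walk comes from an invariance principle. The joint law is harder,
because the second walk is a complicated function of the first. In this paper we
never compute that function. We return to Schnyder's three orders, find their
limit jointly with the first walk, and show that in the limit the orders determine
that walk. The symmetry between the colors then gives the other two walks.

\subsection{Wooded triangulations and their walks}

A \textbf{wooded triangulation} of size $n$ is a simple plane triangulation with
$n$ inner vertices and outer vertices $A_\cb,A_\cg,A_\cd$, in clockwise order,
whose inner edges are oriented and colored as follows. For
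$\bullet\in\{\cb,\cd,\cg\}$, the inner edges at $A_\bullet$ are incoming and have
color $\bullet$. Clockwise around an inner vertex one sees
\begin{equation}\label{eq:rule}
\text{blue out,\quad red in,\quad green out,\quad blue in,\quad red out,\quad green in,}
\end{equation}
where ``out'' stands for exactly one edge and ``in'' for any number of edges. The
edges of color $\bullet$ form a tree $T_\bullet$, rooted at $A_\bullet$, that
contains all inner vertices. Let $\cS_n$ be the set of these objects. By
\cite{Bon,BB}, $|\cS_n|$ is the number of pairs of non-crossing Dyck paths with
$2n$ steps, which is
\begin{equation}\label{eq:count}
\mathrm{Cat}_n\mathrm{Cat}_{n+2}-\mathrm{Cat}_{n+1}^2\asymp 16^n n^{-5}.
\end{equation}

Draw a curve that crosses the inner edges at $A_\cg$, goes clockwise around
$T_\cb$ from the edge $A_\cb A_\cg$ to the edge $A_\cb A_\cd$, and then crosses the
inner edges at $A_\cd$. This \textbf{blue contour} meets every inner edge twice: it
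runs along both sides of a blue edge, and crosses a red or green edge near both
ends. Recording the color of each edge at the second meeting gives a word of length
$3n$. Reading $\cb,\cd,\cg$ as the steps $(1,-1),(-1,0),(0,1)$ gives a walk
$Z^\cb=(L^\cb,R^\cb)$ from the origin. For inner vertices we write $v<_\cb v'$ if
the contour first reaches $v$ before it first reaches $v'$.

The \textbf{recoloring} $(\cd,\cg,\cb)\to(\cb,\cd,\cg)$ is a bijection of $\cS_n$.
Applying it once or twice before the construction above defines $(Z^\cd,<_\cd)$ and
$(Z^\cg,<_\cg)$.

\subsection{Three Peano curves on the LQG sphere}

Throughout, $W=(W^L,W^R)$ is a planar Brownian motion with unit variances and
correlation $-1/\sqrt2$. Let $\fh$ be the field of a unit-area $1$-LQG sphere,
parametrized by $\C$ with its marked point at $\infty$, and let $\mu$ be its area
measure. Let $h$ be an independent whole-plane Gaussian free field modulo
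$2\pi\chi$, where $\chi=3/2$. Imaginary geometry \cite{IG4} assigns to $h$ and each
angle $\theta$ a space-filling SLE$_{16}$ curve. When this curve hits a fixed point
$z$, its right and left boundaries are the flow lines of $h$ from $z$ of angles
$\theta-\frac\pi2$ and $\theta+\frac\pi2$.

Let $\eta^\cb,\eta^\cd,\eta^\cg$ be the curves of angles
$0,\frac{2\pi}3,\frac{4\pi}3$, parametrized on $[0,1]$ by $\mu$-area. Let
$\scZ^\bullet=(\scL^\bullet,\scR^\bullet)$ record the left and right quantum
boundary lengths of $\eta^\bullet[0,t]$. By the mating-of-trees theorem
\cite{DMS,MS,GHMS}, with the usual normalization of length, each $\scZ^\bullet$ is
an excursion of $W$ in the quadrant, of duration $1$, from the origin to itself.

\subsection{The scaling limit}

For a uniform element of $\cS_n$, set
\[
Z^{\bullet,n}_t=\Big(\tfrac1{\sqrt{4n}}L^\bullet_{\lfloor3nt\rfloor},\,
\tfrac1{\sqrt{2n}}R^\bullet_{\lfloor3nt\rfloor}\Big),\qquad t\in[0,1].
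\]
We give a new proof of the main theorem of \cite{LSW}.

\begin{theorem}\label{thm:main}
As $n\to\infty$, the triple $(Z^{\cb,n},Z^{\cd,n},Z^{\cg,n})$ converges in law to
$(\scZ^\cb,\scZ^\cd,\scZ^\cg)$ for the uniform topology.
\end{theorem}

We record the orders in a random measure. Let
$x_\bullet(v)=\frac1n\#\{v':v'<_\bullet v\}$, and let $\nu_n$ be the uniform
probability measure on the $n$ points $x(v)=(x_\cb(v),x_\cd(v),x_\cg(v))$ of
$[0,1]^3$. In the continuum, let $t_\bullet(z)$ be the first time $\eta^\bullet$
hits $z$, and let $\nu$ be the image of $\mu$ under $(t_\cb,t_\cd,t_\cg)$.
Theorem~\ref{thm:main} will follow from two statements:
\begin{enumerate}
\item $(Z^{\cb,n},\nu_n)$ converges in law to $(\scZ^\cb,\nu)$;
\item $\scZ^\cb$ is a measurable function of $\nu$.
\end{enumerate}

The first statement also gives the result of \cite{LSW} on Schnyder's embedding.
The blue, red and green paths from an inner vertex $v$ cut the triangulation into
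three regions, and the embedding sends $v$ to the triple $s(v)$ of their numbers of
faces. Likewise, the right boundaries of $\eta^\cb,\eta^\cd,\eta^\cg$ at a point
$z$ cut the sphere into three regions. Let $\mathfrak s(z)$ be the triple of their
$\mu$-areas, in the corresponding order.

\begin{theorem}\label{thm:embed}
Fix $k$. Let $V_1,\dots,V_k$ be independent uniform inner vertices of a uniform
element of $\cS_n$, and let $z_1,\dots,z_k$ be independent samples from $\mu$. Then
$(s(V_i)/2n)_{i\le k}$ converges in law to $(\mathfrak s(z_i))_{i\le k}$.
\end{theorem}

\subsection{Relation to earlier work}

\subsubsection*{The original proof}
The argument of \cite{LSW} constructs an infinite wooded triangulation and
decomposes its walk into excursions away from flow lines and dual flow lines. It
recovers the red walk from local times, compares clockwise and counterclockwise
explorations, and returns to finite volume by a coupling. None of these steps is
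needed here. We keep its idea of using the color symmetry to find the angle.

Our inputs are the count \eqref{eq:count}, two standard theorems on walks in
cones, the basics of imaginary geometry and mating of trees, and a continuum
description of a single flow line (Theorem~\ref{thm:flow}). The last is due to
Gwynne, Holden and Sun \cite{GHS} and Borga \cite{Borga}, and involves no discrete
model. The proof in \cite{LSW} also starts from the description in \cite{GHS}, and
uses in addition the identification of local time with quantum length.

\subsubsection*{Permutons}
The closest later work is that of Borga and Lin \cite{BL}. They prove that $\nu_n$
converges and identify the limit with $\nu$; in their description the green order
is driven by the time-reversed excursion. Borga and Gwynne \cite{BG} prove that a
two-dimensional marginal of $\nu$ determines the decorated sphere up to
reflection, which is stronger than statement (2). Ang, Sun and Yu \cite{ASY}
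compute the constant in Theorem~\ref{thm:flow} using Liouville conformal field
theory. These three papers suggest a second route to Theorem~\ref{thm:main}, but
we use none of them. They are replaced by the martingales of
Lemma~\ref{lem:mart}, the $L^2$ argument of Proposition~\ref{prop:rigid}, and the
comparison in Proposition~\ref{prop:orders}, respectively.

\subsubsection*{Borrowed ideas}
Encoding an order by coalescing walks, and passing to a Tanaka-type equation, is
the method of Borga and Maazoun \cite{BM}, who built on \cite{GHS}. The growth
process of Section~\ref{sec:comb} is the canonical ordering of \cite{FPP}, written
in the coordinates of \cite{BB}. The removal of a local time by a piecewise linear
map goes back to \cite{HS}. Lemma~\ref{lem:compare} adapts an argument of Le Gall
\cite{LG}; the uniqueness it contains is known \cite{Prokaj,Borga}. The computation
\eqref{eq:thirds-cont} is a case of \cite[Proposition 1.14]{BHSY}. That additive
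functionals lie in the first chaos is familiar from the theory of noises \cite{Ts}.

\subsection{Outline}
Section~\ref{sec:comb} expresses the red and green orders through the blue walk.
Section~\ref{sec:one} treats the limit of that walk. Section~\ref{sec:cont} studies
the limiting equation and shows that its signs determine the driving Brownian
motion. Section~\ref{sec:joint} proves the two theorems.

\section{Schnyder woods and walks in the quadrant}\label{sec:comb}

In Section~\ref{sec:grow} we build a wood one vertex at a time. In
Section~\ref{sec:orders} we follow the red and green orders during this process.

\subsection{Growing a wooded triangulation}\label{sec:grow}

Call a sequence $(\alpha_i,\beta_i)_{1\le i\le n}$ of pairs of nonnegative integers
an \textbf{excursion} if the walk
\[
S_k=(S^L_k,S^R_k)=\sum_{i\le k}(\alpha_i-\beta_i,\;1-\alpha_i)
\]
stays in $\Z_{\ge0}^2$ and has $S_n=0$. Equivalently, $\prod_i UD^{\alpha_i}$ and
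$\prod_i UD^{\beta_i}$ are Dyck paths and the first lies weakly below the second.
So there are $|\cS_n|$ excursions.

Given an excursion, start from a horizontal edge with $A_\cg$ on the left and
$A_\cb$ on the right. Place $v_0$ above it, with a green edge to $A_\cg$ and a blue
edge to $A_\cb$. Once $v_k$ has been added, the upper boundary of the map is a path
$\Gamma_k$ from $A_\cg$ to $A_\cb$ through $v_k$. Give the vertices of $\Gamma_k$
consecutive integer \textbf{positions}, decreasing from left to right, with $v_k$
at $0$. Write $(\alpha,\beta)=(\alpha_{k+1},\beta_{k+1})$, place $v_{k+1}$ above
$\Gamma_k$, and draw
\begin{itemize}
\item a blue edge from $v_{k+1}$ to position $-\alpha$;
\item a red edge to $v_{k+1}$ from each of the $\beta$ positions
$1-\alpha,\dots,\beta-\alpha$;
\item a green edge from $v_{k+1}$ to position $\beta-\alpha+1$.
\end{itemize}
On the boundary, $v_{k+1}$ replaces its $\beta$ red children. By induction, $A_\cg$
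and $A_\cb$ have positions $S^L_k+1$ and $-S^R_k-1$ on $\Gamma_k$, so all the
required positions exist. Since $S_n=0$, the green and blue edges of $v_n$ go to
$A_\cg$ and $A_\cb$. Rename $v_n$ as $A_\cd$ and make these two edges outer edges.

\begin{lemma}\label{lem:grow}
This construction is a bijection from excursions to $\cS_n$. We have
$v_0<_\cb\dots<_\cb v_{n-1}$, and the word of $Z^\cb$ is
$\prod_{i=1}^n\cg\,\cb^{\alpha_i}\cd^{\beta_i}$. The green contour visits the
children of a vertex from youngest to oldest, and the red contour visits them from
right to left.
\end{lemma}

\begin{proof}
The output is a simple triangulation. An inner vertex is born with its outgoing
blue, incoming red and outgoing green edges, in this clockwise order. While on the
boundary, it receives blue edges on its left and green edges on its right, each
above the previous ones. It leaves the boundary when it gets its outgoing red edge.
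This gives \eqref{eq:rule} and the stated orders of children. It also shows that
blue children are visited from oldest to youngest.

By induction, the part of $\Gamma_k$ from $v_k$ to $A_\cb$ is the blue path from
$v_k$. So $v_{k+1}$ is attached to the $\alpha_{k+1}$-th blue ancestor of $v_k$.
Hence the blue contour finds the vertices in order of birth, and descends
$\alpha_{k+1}$ edges between $v_k$ and $v_{k+1}$. The red children and the green
parent of a vertex $v$ are older than $v$ and are not its blue ancestors, so the
contour has finished with them when it reaches $v$. On arriving at $v$ it therefore
makes the second crossing of the incoming red edges, and then of the outgoing green
edge. This gives the word.

The word determines the excursion, so the construction is injective. It is onto
because there are $|\cS_n|$ excursions.
\end{proof}

\subsection{The red and green orders}\label{sec:orders}

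For $e\in\{0,1\}$ define
\[
F_e(y,\beta)=
\begin{cases}
y-1,& y\le0,\\
0,& 0<y\le\beta+e,\\
y-\beta,& y>\beta+e.
\end{cases}
\]
Fix $j$, and define $(X^e_k)_{k\ge j}$ by
\begin{equation}\label{eq:rec}
X^e_j=e,\qquad X^e_{k+1}=F_e(X^e_k+\alpha_{k+1},\,\beta_{k+1}).
\end{equation}

\begin{lemma}\label{lem:orders}
For $j<k<n$, we have $v_k<_\cd v_j$ if and only if $X^0_k\ge0$, and
$v_j<_\cg v_k$ if and only if $X^1_k\ge1$.
\end{lemma}

\begin{proof}
In passing from $\Gamma_k$ to $\Gamma_{k+1}$, label the vertex at position $x$ by
$y=x+\alpha_{k+1}$, and write $\beta=\beta_{k+1}$. The blue parent of $v_{k+1}$ has
label $0$, its red children have labels $1,\dots,\beta$, and its green parent has
label $\beta+1$. The new position is $y-1$ if $y\le0$, and $y-\beta$ if $y>\beta$.

\emph{Red.} It follows by induction that $X^0_k$ is the position of the vertex of
$\Gamma_k$ whose red subtree contains $v_j$. The red subtrees of the inner vertices
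of $\Gamma_k$ are disjoint, and the red contour visits them from right to left.
Indeed, for $k=n-1$ their roots are the children of $A_\cd$, and $\Gamma_k$ is
obtained from $\Gamma_{k+1}$ by replacing $v_{k+1}$ with its children. Since $v_k$
has position $0$ and precedes its own descendants, $v_k<_\cd v_j$ exactly when
$X^0_k\ge0$.

\emph{Green.} Regard $A_\cg$ as the least element for $<_\cg$. Among
$A_\cg,v_0,\dots,v_{k+1}$, the vertex $v_{k+1}$ comes immediately after its green
parent, since it is the youngest child. So, by induction,
$\Gamma_k\setminus\{A_\cb\}$ is increasing for $<_\cg$ from left to right. Let
$x_k$ be the position of its rightmost vertex that is $<_\cg v_j$. Then $x_j=1$.
Let $y=x_k+\alpha_{k+1}$. The new vertex is $<_\cg v_j$ exactly when its green
parent is, that is, when $y\le\beta+1$. If $y\le0$ or $y>\beta+1$, the rightmost
vertex $<_\cg v_j$ is unchanged. Otherwise it becomes $v_{k+1}$. Thus $x_k=X^1_k$,
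and $v_k<_\cg v_j$ exactly when $X^1_k\le0$.
\end{proof}

For $0<u<t<1$, set
\[
J^n_\cd(u,t)=\1\{v_{\lfloor nt\rfloor}<_\cd v_{\lfloor nu\rfloor}\},\qquad
J^n_\cg(u,t)=\1\{v_{\lfloor nu\rfloor}<_\cg v_{\lfloor nt\rfloor}\}.
\]
All double integrals below are over $\{0<u<t<1\}$ unless stated otherwise. The next
lemma is the source of the angle $2\pi/3$.

\begin{lemma}\label{lem:thirds}
For a uniform element of $\cS_n$, we have $\E\iint J^n_\cd=\frac{n-1}{3n}$ and
$\E\iint J^n_\cg=\frac{n-1}{6n}$.
\end{lemma}

\begin{proof}
We have $F_1\le F_0$, and $F_0$ is nondecreasing and $1$-Lipschitz in $y$. Hence
$X^1_k\le X^0_k+1$ for all $k$. By Lemma~\ref{lem:orders}, the three orders never
all agree on a pair of vertices, as Schnyder observed. So each ordered pair
$(v,v')$ of distinct inner vertices satisfies exactly one of
\begin{equation}\label{eq:three}
v<_\cb v'<_\cd v,\qquad v<_\cd v'<_\cg v,\qquad v<_\cg v'<_\cb v.
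\end{equation}
By recoloring, each relation holds for $n(n-1)/3$ pairs on average. The first
counts the pairs $j<k$ with $v_k<_\cd v_j$. The third counts those with
$v_k<_\cg v_j$, which leaves $n(n-1)/6$ with $v_j<_\cg v_k$.
\end{proof}

\section{Convergence of the blue walk}\label{sec:one}

Let $\P^*$ be the law under which all $\alpha_i$ and $\beta_i$ are independent and
take the value $m\ge0$ with probability $2^{-m-1}$. They have mean $1$ and variance
$2$. Every excursion has probability $16^{-n}$. So the law $\P$ of a uniform wood
is $\P^*$ conditioned on the event $E_n$ of being an excursion, and
$\P^*[E_n]\asymp n^{-5}$ by \eqref{eq:count}. Let $W^n$ be the polygonal path that
takes the value $(S^L_k/\sqrt{4n},\,S^R_k/\sqrt{2n})$ at time $k/n$.

Under $\P^*$ the steps of $S$ are centered, with exponential tails, variances $4$
and $2$, and covariance $-2$. They charge $0$ and the four unit vectors. A linear
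map that makes their covariance the identity sends the quadrant to a wedge of angle
$\pi/4$. We quote two results on walks in cones, applied to $(1,1)\pm S$ in the
open quadrant.
\begin{itemize}
\item[(a)] The $\P^*$-probability that $S$ stays in $\Z^2_{\ge0}$ for $m$ steps is
$O(m^{-2})$, and the same holds for $-S$ \cite[Theorem 1]{DeW}.
\item[(b)] Given $E_n$, the path $W^n$ converges in law to the excursion of $W$ in
the quadrant \cite[Theorem 4]{DuW}.
\end{itemize}

\begin{proposition}\label{prop:one}
Uniform woods of all sizes can be coupled with $(\fh,h)$ so that almost surely
$W^n\to\scZ^\cb$ and $Z^{\cb,n}\to\scZ^\cb$ uniformly.
\end{proposition}

\begin{proof}
By (b) and Skorokhod's theorem we can arrange that $W^n\to\scZ^\cb$. Then
$\max_k|S_k|=O(\sqrt n)$ and $\max_k|S_k-S_{k-1}|=o(\sqrt n)$. By
Lemma~\ref{lem:grow}, $Z^\cb$ equals $S_k$ at time
\[
k+\sum_{i\le k}(\alpha_i+\beta_i)=3k-S^L_k-2S^R_k .
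\]
These times are $3k+O(\sqrt n)$ and have gaps $o(\sqrt n)$. So $Z^{\cb,n}$ has the
same limit as $W^n$.
\end{proof}

The following bound is all we need to handle the conditioning.

\begin{lemma}\label{lem:density}
For each $\eps>0$ there is a constant $C$ with the following properties. If $n$ is
large and $G\ge0$ depends only on the steps with indices in
$[\eps n,(1-\eps)n]$, then $\E[G]\le C\,\E^*[G]$. Moreover, the law of the
increments of $\scZ^\cb$ on $[\eps,1-\eps]$ is at most $C$ times that of the
increments of $W$.
\end{lemma}

\begin{proof}
Let $m=\lfloor\eps n/3\rfloor$. On $E_n$ three things happen. The walk of the first
$m$ steps stays in the quadrant. So does the walk of the last $m$ steps, reversed
and negated. Finally, the sum of steps $m+1,\dots,2m$ takes a value prescribed by
all the other steps. These three groups of steps are independent of each other and
of $G$. By (a) and the local limit bound $\sup_z\P^*[S_m=z]=O(m^{-1})$,
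\[
\E^*[G\1_{E_n}]\le O(m^{-2}\cdot m^{-2}\cdot m^{-1})\,\E^*[G].
\]
Divide by $\P^*[E_n]\asymp n^{-5}$. For the last claim, apply this with $\eps/2$ to
bounded continuous functions of the increments of $W^n$, and use (b) and Donsker's
theorem.
\end{proof}

\section{Peano curves and a stochastic equation}\label{sec:cont}

This section concerns only the continuum. For $c>0$, consider the equation
\begin{equation}\label{eq:sde}
Y_t=\int_0^t\1_{\{Y_s>0\}}\,dW^L_s-c\int_0^t\1_{\{Y_s\le0\}}\,dW^R_s .
\end{equation}
We call $c$ the \textbf{slope}. We write $\ell^a_t(\cdot)$ for semimartingale local
time, taken right-continuous in $a$. For the stochastic calculus used here, see
\cite[Chapters VI and IX]{RY}.

\subsection{A comparison principle}

\begin{lemma}\label{lem:compare}
Let $Y$ and $Y'$ solve \eqref{eq:sde} with slopes $c\le c'$, in a common filtration
for which $W$ is a Brownian motion. Then almost surely
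$Y\le V:=(Y')^+-\frac{c}{c'}(Y')^-$.
\end{lemma}

\begin{proof}
By Tanaka's formula, $V$ solves \eqref{eq:sde} with slope $c$ and an added
nondecreasing term $K=\frac12(1-c/c')\,\ell^0(Y')$. Fix $t$, and let $D=Y-V$ and
$U^\lambda=V+\lambda D$ for $\lambda\in[0,1]$.

The integrand of $U^\lambda$ against $dW$ is a convex combination of $(1,0)$ and
$(0,-c)$. So $d\langle U^\lambda\rangle_s/ds$ lies between two positive constants.
Tanaka's formula gives $\E\,\ell^a_t(U^\lambda)\le\E|U^\lambda_t|+\E K_t$, which is
bounded uniformly in $a$ and $\lambda$. By the occupation formula,
\[
\E\int_0^t\!\int_0^1\1\{0<U^\lambda_s\le\eps\}\,d\lambda\,ds\le C\eps .
\]
When $V_s\le0<Y_s$, the inner integral equals $\min(\eps,Y_s)/D_s$. Divide by
$\eps$ and apply Fatou's lemma to get
$\E\int_0^t\1\{V_s\le0<Y_s\}D_s^{-1}\,ds\le C$.

On $\{D_s>0\}$, the measure $d\langle D\rangle_s$ is a constant multiple of
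$\1\{V_s\le0<Y_s\}\,ds$. Hence $\int_0^\infty a^{-1}\ell^a_t(D)\,da<\infty$ almost
surely, which forces $\ell^0_t(D)=0$. Tanaka's formula now gives
$\E D_t^+=-\E\int_0^t\1_{\{D_s>0\}}\,dK_s\le0$.
\end{proof}

Taking $c=c'$ gives pathwise uniqueness. Weak solutions exist: time-change a
Brownian motion to obtain $Y$, and use independent noise to supply the remaining
component of $W$. By the Yamada--Watanabe theorem, \eqref{eq:sde} has a unique
solution, and it is a function of $W$. This solution obeys Brownian scaling, and it
is a Brownian motion run at a speed between two positive constants. In particular
its zero set is Lebesgue-null, so by scaling $\P[Y_t=0]=0$ for each $t>0$.

Choose a Borel function $\phi_c:C([0,1],\R^2)\to\{0,1\}$ such that
$\phi_c(W|_{[0,1]})=\1\{Y_1>0\}$ almost surely. For a path $w$ and $u<t$, define
\[
w^{u,t}_s=\frac{w_{u+s(t-u)}-w_u}{\sqrt{t-u}}\quad(0\le s\le1),
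\qquad I_c(w;u,t)=\phi_c(w^{u,t}).
\]
Then $I_c(W;u,t)$ is the indicator that the solution started from $0$ at time $u$
is positive at time $t$. By Lemma~\ref{lem:density}, for $0<u<t<1$ the variable
$I_c(\scZ^\cb;u,t)$ does not depend on the choice of $\phi_c$, up to null sets.
Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:mono}
I_c(\scZ^\cb;u,t)\le I_{c'}(\scZ^\cb;u,t)\quad\text{almost surely, if }c\le c'.
\end{equation}

\subsection{The orders in imaginary geometry}

We use two standard facts from \cite{IG4}. First, adding a constant to $h$
preserves its law and shifts all angles by the same amount. In particular,
\begin{equation}\label{eq:sym}
(\fh,\eta^\cb,\eta^\cd,\eta^\cg)\overset{d}{=}(\fh,\eta^\cd,\eta^\cg,\eta^\cb).
\end{equation}
Second, for fixed $z$, the six flow lines from $z$ with angles in
$\frac\pi6+\frac\pi3\Z$ almost surely do not cross, are cyclically ordered by
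angle, and miss any other fixed point. The \textbf{sector} $(\theta_1,\theta_2)$ at
$z$ is the region from the line of angle $\theta_1$ counterclockwise to the line of
angle $\theta_2$. For $\theta\in\{0,\frac{2\pi}3,\frac{4\pi}3\}$, the curve of
angle $\theta$ hits $z$ once and afterwards fills the sector
$(\theta-\frac\pi2,\theta+\frac\pi2)$. Since $\fh$ and $h$ are independent, these
facts also apply to points sampled from $\mu$.

For $u<t$ put $z=\eta^\cb(u)$ and $z'=\eta^\cb(t)$, and define
\[
J_\cd(u,t)=\1\{t_\cd(z')<t_\cd(z)\},\qquad J_\cg(u,t)=\1\{t_\cg(z)<t_\cg(z')\}.
\]
For almost every $u<t$, the point $z'$ lies in the sector $(-\frac\pi2,\frac\pi2)$
at $z$. Thus $J_\cd=1$ exactly when $z'$ lies in the sector
$(-\frac\pi2,\frac\pi6)$, and $J_\cg=1$ exactly when it lies in
$(-\frac\pi2,-\frac\pi6)$. By shifting angles, the six sectors of opening
$\frac\pi3$ at a point sampled from $\mu$ each have expected area $\frac16$. Hence
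\begin{equation}\label{eq:thirds-cont}
\E\iint J_\cd=\tfrac13,\qquad \E\iint J_\cg=\tfrac16 .
\end{equation}

We now state the description of a flow line that we import.

\begin{theorem}[{\cite[Proposition 3.2]{GHS}, \cite[Theorem 1.17 and its proof]{Borga}}]
\label{thm:flow}
For $\varphi=\pm\frac\pi6$ there is a constant $c(\varphi)\in(0,\infty)$ such that,
almost surely, the following holds for Lebesgue-almost every $0<u<t<1$. The point
$\eta^\cb(t)$ lies in the sector $(-\frac\pi2,\varphi)$ at $\eta^\cb(u)$ if and
only if $I_{c(\varphi)}(\scZ^\cb;u,t)=1$.
\end{theorem}

Here is the translation from those papers. Let $X_t$ be the quantum boundary length
from $\eta^\cb(t)$ to the flow line of angle $\varphi$ from $\eta^\cb(u)$, counted
positively when the curve is to the right of that line. On the quantum cone, $X$ is
a skew Brownian motion \cite{GHS}. Borga shows that on the sphere it is the strong
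solution of
\[
dX=\1_{\{X>0\}}\,d\scL^\cb-\1_{\{X\le0\}}\,d\scR^\cb+(2q-1)\,d\ell,\qquad X_u=0,
\]
where $\ell$ is its symmetric local time at $0$ and $q$ is a constant. His
Theorem~1.17 is phrased in terms of the resulting permuton; we use the almost sure
identification by which it is proved. The values $q\in\{0,1\}$ would give a
constant sign and are excluded by \eqref{eq:thirds-cont}. The substitution
$Y=X^+-cX^-$ with $c=q/(1-q)$ then gives \eqref{eq:sde}. We need nothing about
$c(\varphi)$ beyond its existence.

\subsection{The signs determine the Brownian motion}

Fix $c>0$. Let $\cG_{s,t}$ be the completed $\sigma$-field generated by the
variables $I_c(W;u,v)$ with $s\le u<v\le t$.

\begin{lemma}\label{lem:nondeg}
Let $B=a\cdot W$ with $a\in\R^2$. If $\E[B_1\mid\cG_{0,1}]=0$, then $a=0$.
\end{lemma}

\begin{proof}
By scaling, $\E[B_T\mid\cG_{0,T}]=0$ for all $T>1$. Let $Y$ solve \eqref{eq:sde}
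and let $H_T=\{Y>0\text{ on }[1,T]\}$. Almost surely $Y_T\neq0$, and $Y$ takes
negative values immediately after its first zero in $[1,\infty)$. So $H_T$ can be
tested at rational times, and $H_T\in\cG_{0,T}$. Also
\[
H_T=\{Y_1+W^L_s-W^L_1>0\text{ for all }s\in[1,T]\},
\]
so $\P[H_T]\to0$ as $T\to\infty$.

Write $B=\lambda W^L+N$, where $\lambda=\Cov(B_1,W^L_1)$ and $N$ is independent of
$W^L$. The increment $N_T-N_1$ is centered and independent of $H_T$. On $H_T$ we
have $W^L_T-W^L_1=Y_T-Y_1$, and optional stopping gives
$\E[Y_T\1_{H_T}]=\E Y_1^+$. Therefore
\[
0=\E[B_T\1_{H_T}]=\lambda\,\E Y_1^++\E[(B_1-\lambda Y_1)\1_{H_T}].
\]
Let $T\to\infty$. Since $\E Y_1^+>0$, we get $\lambda=0$. The same argument with
the event $\{Y<0\text{ on }[1,T]\}$ gives $\Cov(B_1,W^R_1)=0$. Hence $a=0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
For all $s<t$, the increment $W_t-W_s$ is $\cG_{s,t}$-measurable.
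\end{proposition}

\begin{proof}
Let $B=a\cdot W$ and $M_{s,t}=\E[B_t-B_s\mid\cG_{s,t}]$. By the definition of
$I_c$, there is a single function $m$ with $M_{s,t}=\sqrt{t-s}\;m(W^{s,t})$. In
particular $\E M_{s,t}^2=(t-s)\,\E M_{0,1}^2$.

Fix $k\ge1$ and let $\mathcal H=\bigvee_{i=1}^k\cG_{(i-1)/k,\,i/k}\subset\cG_{0,1}$.
Since $W$ has independent increments,
\[
\E[M_{0,1}\mid\mathcal H]=\E[B_1\mid\mathcal H]=\sum_{i=1}^kM_{(i-1)/k,\,i/k}.
\]
The summands are independent and centered, so the sum has the same $L^2$ norm as
$M_{0,1}$. An orthogonal projection that preserves the norm of a vector fixes it.
Thus
\[
M_{0,1}=\sum_{i=1}^kM_{(i-1)/k,\,i/k}\qquad\text{for every }k.
\]

Expand $M_{0,1}$ in Wiener chaos. For $d\ge2$, the kernel of degree $d$ is
supported on $\bigcup_i[\frac{i-1}k,\frac ik]^d$ for every $k$, so it vanishes. The
kernel of degree $1$ has period $1/k$ for every $k$, so it is constant. Hence
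$M_{0,1}=a'\cdot W_1$ for some $a'\in\R^2$. Then
$\E[(a-a')\cdot W_1\mid\cG_{0,1}]=0$, and Lemma~\ref{lem:nondeg} gives $a=a'$. So
$B_1=M_{0,1}$ is $\cG_{0,1}$-measurable, for every $a$. The general case follows by
translation and scaling.
\end{proof}

\begin{proposition}\label{prop:determine}
There is a Borel map $\Phi$ such that $\scZ^\cb=\Phi(\nu)$ almost surely.
\end{proposition}

\begin{proof}
Let $c=c(\frac\pi6)$ and $I(u,v)=I_c(\scZ^\cb;u,v)$. By Theorem~\ref{thm:flow},
$I=J_\cd$ almost everywhere. So for each rectangle $Q\subset\{0<u<v<1\}$, almost
surely
\[
\iint_Q I=(\nu\otimes\nu)\{(x,y):(x_\cb,y_\cb)\in Q,\ y_\cd<x_\cd\}.
\]
The map $(u,v)\mapsto I(u,v)$ is continuous in $L^1(\P)$. To see this, approximate
$\phi_c$ by continuous functions in $L^1$ of the law of $W$, and use
Lemma~\ref{lem:density}. Hence each $I(u,v)$ is a limit of averages over small
rectangles, and is almost surely a function of $\nu$.

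Let $0<s<t<1$. By Proposition~\ref{prop:rigid}, $W_t-W_s$ is almost surely a Borel
function of countably many variables $I_c(W;u,v)$ with $s\le u<v\le t$. By
Lemma~\ref{lem:density}, the same identity holds for $\scZ^\cb$. So $\nu$
determines the increments of $\scZ^\cb$ between rational times in $(0,1)$, and
hence determines $\scZ^\cb$.
\end{proof}

\section{Joint convergence of the three walks}\label{sec:joint}

We first find the limit of the recursion \eqref{eq:rec}. We then match it with
imaginary geometry and prove the two theorems.

\subsection{Two martingales and their limits}

Let $f_1(x)=x$ for all $x\in\Z$. Let $f_0(x)=x$ for $x\ge1$, and $f_0(x)=2x-1$ for
$x\le0$.

\begin{lemma}\label{lem:mart}
Under $\P^*$, for $e\in\{0,1\}$, the process $M_k=f_e(X^e_k)$ is a martingale. Its
increments satisfy $|M_{k+1}-M_k|\le2(\alpha_{k+1}+\beta_{k+1}+1)$ and have
conditional variance at least $\frac1{16}$.
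\end{lemma}

\begin{proof}
Let $x=X^e_k$, $(\alpha,\beta)=(\alpha_{k+1},\beta_{k+1})$ and $y=x+\alpha$. We
average first over $\beta$. Suppose $y\ge1$. By the lack of memory of the geometric
law, the conditional mean of $y-\beta$ given $\beta\ge y-e$ is $e-1=f_e(0)$. On the
complementary event, $M_{k+1}=y-\beta$. Therefore
\[
\E^*[M_{k+1}\mid x,\alpha]=
\begin{cases}
y-1,&y\ge1,\\
f_e(y-1),&y\le0.
\end{cases}
\]
If $e=1$ or $x\ge1$, this always equals $y-1$, whose mean is $x=f_e(x)$. If $e=0$
and $x\le0$, it equals $2y-3$ for $y\le0$ and $y-1$ for $y\ge1$. Given $y\ge1$, the
mean of $y$ is $2$, where these two affine functions agree. So the mean of
$M_{k+1}$ is that of $2y-3$, namely $2x-1=f_0(x)$.

The upper bound holds because $|X^e_{k+1}-x|\le\alpha+\beta+1$ and $f_e$ is
$2$-Lipschitz. For the lower bound, the event $(\alpha,\beta)=(2,0)$ has
probability $\frac1{16}$ and gives $X^e_{k+1}\ge x+1$.
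\end{proof}

From now on we work in the coupling of Proposition~\ref{prop:one}.

\begin{proposition}\label{prop:signs}
For all $0<u<t<1$, we have in $L^1(\P)$
\[
J^n_\cd(u,t)\to I_{\sqrt2}(\scZ^\cb;u,t),\qquad
J^n_\cg(u,t)\to I_{1/\sqrt2}(\scZ^\cb;u,t).
\]
\end{proposition}

\begin{proof}
Take $e=0$ for red and $e=1$ for green, and let $c=(2-e)/\sqrt2$. Start
\eqref{eq:rec} at $j=\lfloor nu\rfloor$ and put
$\xi_n=\1\{X^e_{\lfloor nt\rfloor}\ge e\}$. By Lemma~\ref{lem:orders}, for large
$n$ this is the indicator whose limit we want.

We first work under $\P^*$. Let $Y^n$ be the polygonal path with value
$M_k/\sqrt{4n}$ at time $k/n$. Lemma~\ref{lem:mart} and Burkholder's inequality
give $\E^*|M_l-M_k|^4\le C(l-k)^2$. So $(W^n-W^n_u,Y^n)$ is tight on $[u,t]$, with
bounded fourth moments. Let $(W,Y)$ be a subsequential limit; it starts from $0$ at
time $u$. In the filtration generated by $(W,Y)$, the process $W$ is a Brownian
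motion, $Y$ is a martingale, and $Y_s^2-s/64$ is a submartingale. Thus
$d\langle Y\rangle_s\ge ds/64$. The occupation formula gives
$\int\1_{\{Y=0\}}\,d\langle Y\rangle=0$, so the zero set of $Y$ is also
Lebesgue-null.

By \eqref{eq:rec}, $M$ has the same increments as $S^L$ while $X^e$ is positive,
and the same increments as $-(2-e)S^R$ while $X^e$ is negative. These properties
pass to uniform limits. So $Y-W^L$ is locally constant on $\{Y>0\}$, and $Y+cW^R$
is locally constant on $\{Y<0\}$. The quadratic variations of these two martingales
then do not charge the respective sets, whence
\[
\int\1_{\{Y>0\}}\,d(Y-W^L)=0,\qquad\int\1_{\{Y<0\}}\,d(Y+cW^R)=0.
\]
The set $\{Y=0\}$ contributes nothing to integrals against $Y$ or $W$. Hence $Y$
solves \eqref{eq:sde} from time $u$. By uniqueness, and since $Y_t\ne0$ almost
surely,
\begin{equation}\label{eq:free}
\big((W^n)^{u,t},\,\xi_n\big)\to\big(W^{u,t},\,\phi_c(W^{u,t})\big)
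\quad\text{in law under }\P^*.
\end{equation}

Now return to $\P$. Given $\delta>0$, choose a continuous $[0,1]$-valued function
$\psi$ with $\E|\psi(W^{u,t})-\phi_c(W^{u,t})|\le\delta$. Write $w_n=(W^n)^{u,t}$
and $w=(\scZ^\cb)^{u,t}$. Then
\[
\E|\xi_n-\phi_c(w)|\le\E|\xi_n-\psi(w_n)|+\E|\psi(w_n)-\psi(w)|
+\E|\psi(w)-\phi_c(w)|.
\]
By Lemma~\ref{lem:density} and \eqref{eq:free}, the first term has limit superior
at most $C\delta$. The second tends to $0$. The third is at most $C\delta$, again
by Lemma~\ref{lem:density}. Since $C$ depends only on $u$ and $t$, the proposition
follows.
\end{proof}

\subsection{The limit of the three orders}

\begin{proposition}\label{prop:orders}
We have $\nu_n\to\nu$ weakly, in probability.
\end{proposition}

\begin{proof}
Write $I_c$ for the function $I_c(\scZ^\cb;\cdot,\cdot)$. By
Proposition~\ref{prop:signs} and Lemma~\ref{lem:thirds},
$\E\iint I_{\sqrt2}=\frac13$. By Theorem~\ref{thm:flow} and
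\eqref{eq:thirds-cont}, $\E\iint I_{c(\pi/6)}=\frac13$ as well. By
\eqref{eq:mono}, one of these two functions dominates the other. So they are equal
almost everywhere, that is, $I_{\sqrt2}=J_\cd$. In the same way, with $\frac16$ in
place of $\frac13$, we get $I_{1/\sqrt2}=J_\cg$. By bounded convergence,
\[
\E\iint|J^n_\bullet-J_\bullet|\to0\qquad\text{for }\bullet\in\{\cd,\cg\}.
\]

The red rank of a vertex is given by
\[
x_\cd(v_{\lfloor nu\rfloor})=\int_u^1J^n_\cd(u,t)\,dt
+\int_0^u\big(1-J^n_\cd(t,u)\big)\,dt+O(1/n).
\]
Since $\eta^\cb$ and $\eta^\cd$ are parametrized by area, the same formula, with
$J_\cd$ and no error term, gives $t_\cd(\eta^\cb(u))$ for almost every $u$. The
green rank is treated likewise, and $x_\cb(v_{\lfloor nu\rfloor})\to u$. Thus
$x(v_{\lfloor nu\rfloor})\to(t_\cb,t_\cd,t_\cg)(\eta^\cb(u))$ in
$L^1(du\otimes\P)$. The measures $\nu_n$ and $\nu$ are the images of Lebesgue
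measure under these two maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may interpolate the walks linearly, so that all paths are continuous. By
Propositions~\ref{prop:one}, \ref{prop:orders} and~\ref{prop:determine},
$(Z^{\cb,n},\nu_n)\to(\Phi(\nu),\nu)$ in law.

Let $\tau$ act on measures by the rotation
$(x_\cb,x_\cd,x_\cg)\mapsto(x_\cd,x_\cg,x_\cb)$. By recoloring, the pairs
$(Z^{\cd,n},\tau\nu_n)$ and $(Z^{\cg,n},\tau^2\nu_n)$ have the same law as
$(Z^{\cb,n},\nu_n)$. So $(Z^{\cb,n},Z^{\cd,n},Z^{\cg,n},\nu_n)$ is tight. Let
$(Z^1,Z^2,Z^3,\tilde\nu)$ be a subsequential limit. Since $\tau$ is continuous,
each of $(Z^1,\tilde\nu)$, $(Z^2,\tau\tilde\nu)$ and $(Z^3,\tau^2\tilde\nu)$ has
the law of $(\Phi(\nu),\nu)$. Hence almost surely
\[
(Z^1,Z^2,Z^3)=\big(\Phi(\tilde\nu),\Phi(\tau\tilde\nu),\Phi(\tau^2\tilde\nu)\big),
\]
where $\tilde\nu$ has the law of $\nu$. By \eqref{eq:sym} and
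Proposition~\ref{prop:determine}, we also have
$(\scZ^\cb,\scZ^\cd,\scZ^\cg)=(\Phi(\nu),\Phi(\tau\nu),\Phi(\tau^2\nu))$ almost
surely. So every subsequential limit has the asserted law.
\end{proof}

\subsection{Schnyder's embedding}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $D$ be the region between the blue and red paths from $v$, and let $v'$ be a
vertex in its interior. By \eqref{eq:rule}, no blue edge enters a vertex of the red
path from within $D$. So the blue path from $v'$ merges into the blue path from $v$
on the side of $D$, which is the side that the blue contour explores later. Thus
$v<_\cb v'$. In the same way, the red path from $v'$ merges into the red path from
$v$ on the side explored earlier, so $v'<_\cd v$.

By symmetry, the interiors of the three regions are contained in the three disjoint
sets of vertices $v'$ defined by \eqref{eq:three}. The remaining vertices lie on
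the three paths from $v$. There are $O(\sqrt n)$ of them in probability, uniformly
in $v$, because $T_\bullet$ has height $\max_kR^\bullet_k$. A triangulated polygon
with $m$ interior and $p$ boundary vertices has $2m+p-2$ faces. So the coordinate
of $s(v)/2n$ that corresponds to $D$ equals $\Theta(\nu_n,x(v))+o(1)$ in
probability, where
\[
\Theta(\rho,x)=\rho\{y:y_\cb>x_\cb,\ y_\cd<x_\cd\}.
\]

The map $\Theta$ is continuous at $(\rho,x)$ whenever $\rho$ has uniform marginals,
as $\nu$ does. For $x=(t_\cb,t_\cd,t_\cg)(z)$ with $z$ sampled from $\mu$, the
value $\Theta(\nu,x)$ is the area of the sector $(-\frac\pi2,\frac\pi6)$ at $z$.
This is the region between the right boundaries of $\eta^\cb$ and $\eta^\cd$. The
other two coordinates are symmetric. Finally, Proposition~\ref{prop:orders} implies
that $\nu_n$, together with the $k$ independent samples $x(V_i)$ from it, converges
in law to $\nu$ together with $k$ independent samples from $\nu$.
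\end{proof}

\end{document}
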